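\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}{\mathrm{pr}}

\title{A sharp transfer theorem for algebras over operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected cooperads $\C$, over an arbitrary commutative ring, for which $\Omega(\C)$-algebra structures transfer along every contraction in such a way that both the inclusion and the projection extend to $\infty$-morphisms. Natural transfer formulas exist if and only if every $\C(n)$ is equivariantly homotopy equivalent to a complex of weakly projective $\Sigma_n$-modules. If $\C$ has zero differential, then transfer is possible at all, naturally or not, if and only if every $\C(n)$ is weakly projective.

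We give explicit formulas in the whole range where natural ones exist. They apply to $E_\infty$-algebras over the integers, and they reduce to Berglund's formulas for non-symmetric cooperads and over $\QQ$-algebras. The formula for the projection contains a non-linear term that is absent from the perturbation lemma, and we show that the linear formula can fail for every choice of homotopy.
\end{abstract}

\maketitle

\section{Introduction}
The tensor trick and the perturbation lemma give closed formulas for transferring $A_\infty$-structures along a contraction \cite{GLS,HK}. Berglund \cite{Ber} extended this method to algebras over the cobar construction $\Omega(\C)$ of a connected cooperad, and obtained a contraction between the bar constructions in which the inclusion and the projection are morphisms of coalgebras. His formulas are available for all contractions in two cases: when $\C$ is non-symmetric, and when the ground ring $\kk$ is a $\QQ$-algebra. This leaves out, for instance, $E_\infty$-algebras over $\ZZ$ or $\mathbb{F}_p$. The restriction is inherent in the method, because the symmetric homotopies on which it rests exist for all contractions only over $\QQ$-algebras \cite[\S 8]{Ber}.

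In this paper we find the exact range in which the transfer theorem holds. We prove a tensor trick over an arbitrary ring (Theorem \ref{thm:tt}) and derive transfer formulas from it (Theorem \ref{thm:transfer}). Our main result, Theorem \ref{thm:sharp}, says that the hypothesis we use is also necessary. It turns out that the perturbation lemma itself does not cover this range (Theorem \ref{thm:nonlinear}).

Several sufficient conditions for transfer are known. The transferred structure and the structure on the inclusion are given by the familiar sums over trees \cite{KS,LV,Ber}. Existence theorems over general rings follow from cofibrancy \cite{BM} or from obstruction theory; see Petersen \cite{Pet}, and \cite{LH,MR} for $A_\infty$-algebras. The related gauge theory has been set up integrally by Verstraete \cite{Ver}. Over a field of any characteristic, Le Grignou and Roca i Lucio \cite{LR} prove a transfer theorem and the invertibility of $\infty$-quasi-isomorphisms for quasi-planar cooperads. In characteristic zero there are formulas for properads as well \cite{HLV}. In recent work on formality over general rings, the existence of a transferred structure appears as a hypothesis \cite{Emp}.

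We therefore do not claim that the bare existence of a transfer under a projectivity assumption is new. To our knowledge, what is new is the converse, the formulas in the full range, and the failure of the linear formula. That Schur functors need projectivity to be homotopy invariant is a familiar warning, see \cite[\S 2.1]{Fre}, but we have not found a proof of an exact statement. For complexes the correct statement requires some care, see Section \ref{section:examples}.

\subsection*{Statements of results}
Let $\kk$ be a commutative ring. A \emph{contraction} of a chain complex $A$ onto a chain complex $B$ consists of chain maps $f\colon A\to B$, $g\colon B\to A$ and a map $h\colon A\to A$ of degree one with
$$\partial(h)=gf-1,\qquad fg=1,\qquad fh=0,\qquad hg=0,\qquad hh=0.$$

By a \emph{graded cooperad} we mean a cooperad in chain complexes with a weight decomposition $\C=\bigoplus_{w\geq0}\C^{(w)}$ such that $\C^{(0)}$ is the unit $\I$, the coproduct and the counit preserve weight, and the differential does not raise weight. It is \emph{homogeneous} if the differential preserves weight. Every connected cooperad is homogeneous, with $\C^{(w)}=\C(w+1)$, but we also allow operations of arity zero and one. We write
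$$\C[A]=\bigoplus_{n\geq 0}\C(n)\otimes_{\Sigma_n}A^{\otimes n},\qquad F=\C[f],\qquad G=\C[g],$$
and $\eps\colon\C[A]\to A$ for the projection onto weight zero.

\begin{definition}
A \emph{lift} of $h$ is a map $H\colon\C[A]\to\C[A]$ that does not raise weight, such that $(F,G,H)$ is a contraction, $H|_A=h$ and $\eps H=h\eps$.
\end{definition}

For a finite group $\Gamma$ acting on $M$, the \emph{trace} of a $\kk$-linear endomorphism $\theta$ of $M$ is $\Tr(\theta)=\sum_{\sigma\in\Gamma}\sigma\theta\sigma^{-1}$. A $\kk\Gamma$-module is \emph{weakly projective} if it is a direct summand of a module induced from the trivial group. Equivalently, its identity map is a trace \cite{Hig}. For modules that are projective over $\kk$, this is the same as being projective over $\kk\Gamma$.

\begin{definition}
A \emph{trace decomposition} of a complex $M$ of $\kk\Gamma$-modules is an equation
$$1_M=\Tr(\theta)+\partial(\eta),$$
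where $\theta$ is $\kk$-linear of degree zero and $\eta$ is equivariant of degree one. We do not require $\theta$ to be a chain map. A trace decomposition of a graded cooperad $\C$ is a trace decomposition $(\theta_n,\eta_n)$ of each $\C(n)$ whose maps do not raise weight, preserve $\ker\eps$, and restrict to $(1,0)$ on $\I$.
\end{definition}

If each $\C(n)$ is weakly projective in every degree, then $\C$ has a trace decomposition with $\eta=0$, whatever its differential.

\begin{theorem}[Tensor Trick]\label{thm:tt}
Let $\C$ be a graded cooperad with a trace decomposition. Given a contraction, put $h_n=\sum_{i+1+j=n}1^{\otimes i}\otimes h\otimes(gf)^{\otimes j}$ and define operators on $\C(n)\otimes A^{\otimes n}$ by
\begin{gather*}
T=\Tr(\theta_n\otimes h_n)-\eta_n\otimes\big(1-(gf)^{\otimes n}\big),\qquad R=\Tr\big(\partial(\theta_n)\otimes h_n\big),\\
H_0=T(1+R+\cdots+R^n),\qquad H=-H_0dH_0.
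\end{gather*}
Then $H$ induces a lift of $h$, natural in the contraction. If $\eta=0$, this lift vanishes on $\C[\ker h]$.
\end{theorem}

Over a $\QQ$-algebra, the choice $\theta_n=1/n!$ gives the symmetrized homotopy of \cite{Ber}. If $\C$ comes from a non-symmetric cooperad, the projection onto the non-symmetric part gives the classical homotopy $h_n$. The idea of averaging $h_n$ against a splitting of the operad is due to Hinich \cite[\S 2.6]{Hin}. Here the splitting need not respect the differential or the coproduct.

\subsection*{Transfer theorem}
An \emph{$\Omega(\C)$-algebra structure} on $A$ is a weight decreasing coderivation $t$ of $\C[A]$ of degree $-1$ with $(d+t)^2=0$. For connected $\C$ this is the usual notion \cite{GJ,Ber}, and in general we take it as the definition. A \emph{lax morphism}, or $\infty$-morphism, is a morphism of coalgebras between the bar constructions $\BB(A,t)=(\C[A],d+t)$ that commutes with the differentials. Its \emph{linear part} is its restriction to $A$, and it is \emph{strict} if it is induced by its linear part. Morphisms and coderivations are determined by their \emph{corestrictions}, that is, by their composites with $\eps$.

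\begin{theorem}[Transfer Theorem]\label{thm:transfer}
Let $\C$ be a graded cooperad over a commutative ring. Let $(f,g,h)$ be a contraction of $A$ onto $B$, let $H$ be a lift of $h$, and let $t$ be an $\Omega(\C)$-algebra structure on $A$, with corestriction $\tau$.
\begin{enumerate}
\item There are a unique coderivation $t'$ and unique morphisms of coalgebras $G'$, $F'$ whose corestrictions $\tau',\gamma,\varphi$ satisfy
\begin{align}
\gamma&=g\eps+h\tau G',\qquad \tau'=f\tau G',\label{eq:G}\\
\varphi&=f\eps+(\varphi t-\tau'F')H-\varphi(G'-G)F.\label{eq:F}
\end{align}
The map $t'$ is an $\Omega(\C)$-algebra structure on $B$, and $G'$, $F'$ are lax morphisms with linear parts $g$, $f$.
\item Put $P=1-G'F'$, $N=P(GF+tH+Ht)P$ and
$$H_1=PHP(1+N+N^2+\cdots),\qquad H'=-H_1(d+t)H_1.$$
Then $(F',G',H')$ is a contraction of $\BB(A,t)$ onto $\BB(B,t')$, and $H'|_A=h$.
\item Let $K=\ker f$. The map $\big(\varphi,(1-gf)\eps-h\tau\big)$ is the corestriction of a lax isomorphism
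$$(A,t)\cong(B,t')\times(K,0),$$
under which $G'$ and $F'$ become the strict inclusion and projection.
\item If $HG'=0$, for example if $H$ vanishes on $\C[\ker h]$, then
\begin{align*}
G'&=G+HtG+(Ht)^2G+\cdots,& t'&=FtG',\\
H'&=(1-G'F')(H+HtH+\cdots),& \varphi&=f\eps+(\varphi t-\tau'F')H.
\end{align*}
If $H$ is induced by a pseudo-derivation as in the transfer theorem of \cite{Ber}, then $t',F',G',H'$ are the maps constructed there.
\end{enumerate}
\end{theorem}

The perturbation lemma would give $\varphi=f\eps+\varphi tH$, so the essential new term is $\tau'F'H$. Part (3) is a version of the minimal model decomposition \cite{Kon,LH,CL}. It takes the place of the statement in \cite{Ber} that $H'$ is a symmetric pseudo-derivation, which cannot hold in this generality. It also turns $h$ into a homotopy of $\Omega(\C)$-algebras, see Remark \ref{rem:homotopy}.

\subsection*{Sharpness of the transfer theorem}
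Say that $\C$ has the \emph{transfer property} if, for every contraction and every structure $t$ on $A$, there are a structure $t'$ on $B$ and a contraction $(F',G',H')$ of $\BB(A,t)$ onto $\BB(B,t')$ that extends $(f,g,h)$ and in which $F'$, $G'$ are lax morphisms. A morphism between two such inputs is a pair of chain maps $A\to A_1$, $B\to B_1$ that commutes with $f,g,h$ and is strict for $t$. We say that $\C$ has the \emph{natural transfer property} if $t',F',G',H'$ can be chosen to commute with all these morphisms.

\begin{theorem}\label{thm:sharp}
Let $\C$ be a homogeneous cooperad, for example a connected one, over a commutative ring $\kk$.
\begin{enumerate}
\item[(a)] $\C$ has the transfer property if and only if $\C[f]$ is a chain homotopy equivalence for every contraction.
\item[(b)] $\C$ has the natural transfer property if and only if it has a trace decomposition, and this holds if and only if every $\C(n)$ is $\Sigma_n$-equivariantly homotopy equivalent to a complex of weakly projective modules.
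\item[(c)] If $\C$ has zero differential, then both properties are equivalent to the weak projectivity of every $\C(n)$.
\end{enumerate}
In each part, the condition already follows from the existence, or the natural existence, of $t'$ and $F'$ alone.
\end{theorem}

No flatness, finiteness or boundedness is assumed. Part (c) applies to the Koszul dual cooperad of any Koszul operad.

\begin{corollary}\label{cor:examples}
The transfer property holds for $L_\infty$, $C_\infty$ or $G_\infty$-algebras if and only if $\kk$ is a $\QQ$-algebra. It holds naturally over every ring for homotopy Leibniz algebras, for homotopy Zinbiel algebras, and for $E_\infty$-algebras, meaning algebras over the cobar-bar construction of the non-unital Barratt--Eccles operad.
\end{corollary}

\begin{corollary}\label{cor:field}
Over a field, a homogeneous cooperad has the transfer property if and only if every lax quasi-isomorphism admits a lax morphism in the opposite direction that induces the inverse map on homology.
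\end{corollary}

One might hope that a better choice of $H$ would make the non-linear term unnecessary. This is false even when every $\C(n)$ is the regular representation.

\begin{theorem}\label{thm:nonlinear}
Suppose that $\kk$ is not a $\QQ$-algebra, and let $\C$ be the linear dual of the Leibniz operad. There are a contraction with $A$ free of rank four and a structure $t$ on $A$ such that $F+FtH+F(tH)^2+\cdots$ is not a morphism of coalgebras for any lift $H$ of $h$.
\end{theorem}

\subsection*{Outline of the paper}
Section \ref{section:background} collects the facts about contractions and coderivations that we need. Theorem \ref{thm:tt} is proved in Section \ref{section:tt} and Theorem \ref{thm:transfer} in Section \ref{section:transfer}. The three parts of Theorem \ref{thm:sharp} occupy Sections \ref{section:necessity}, \ref{section:natural} and \ref{section:young}. Section \ref{section:examples} proves Theorem \ref{thm:nonlinear} and shows that the conditions in (a) and (b) differ.

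\subsection*{Conventions}
Chain complexes are unbounded, $d$ has degree $-1$, and $\partial(u)=du-(-1)^{|u|}ud$. As in \cite{Ber}, cooperads are comonoids for the composition product formed with coinvariants, so that $\C[-]$ is a comonad. Right actions are converted into left actions by inversion, and groups act diagonally on tensor products. Morphisms of coalgebras are not assumed to commute with differentials unless they are called lax.

\section{Background on contractions and coderivations}\label{section:background}
The following way of arranging the side conditions is standard \cite{LS}.

\begin{lemma}\label{lem:side}
Let $P$ be an idempotent chain map, and suppose that $H_0=PH_0P$ and $\partial(H_0)=-P$. Then $H=-H_0dH_0$ satisfies $H=PHP$, $\partial(H)=-P$ and $H^2=0$. If $H_0^2=0$, then $H=H_0$.
\end{lemma}

\begin{proof}
We have $dH_0d=-Pd$, which gives $\partial(H)=\partial(H_0)$. Also $d$ commutes with $H_0^2$, so $H^2=H_0dH_0^2dH_0=0$. Finally $H=H_0(P+H_0d)=H_0+H_0^2d$.
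\end{proof}

A morphism of coalgebras $\Phi\colon\C[A]\to\C[B]$ with corestriction $\phi$ equals $\C[\phi]\Delta$. A coderivation $\Xi$ along $\Phi$ with corestriction $\xi$ equals $\C[\phi;\xi]\Delta$, where $\C[\phi;\xi]$ acts on tensor powers by $\sum\phi^{\otimes i}\otimes\xi\otimes\phi^{\otimes j}$. The maps $\phi$, of degree zero, and $\xi$ may be prescribed arbitrarily. If $t$, $t'$ are coderivations of degree $-1$, then $(d+t)^2$ is a coderivation and $(d+t')\Phi-\Phi(d+t)$ is a coderivation along $\Phi$, since the contributions of the differential of $\C$ cancel.

\begin{lemma}\label{lem:weight}
Let $\phi_0=\phi|_A$.
\begin{enumerate}
\item The map $\Phi-\C[\phi_0]$ lowers weight. In particular, $\Phi$ is invertible if $\phi_0$ is.
\item Modulo $B$, the restriction of $\Phi$ to weight $\leq w$ depends only on the restriction of $\phi$ to weight $<w$.
\item If $\xi$ vanishes in weight $<w$, then $\Xi=\xi$ in weight $\leq w$.
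\item A coderivation of $\C[A]$ lowers weight if and only if its corestriction vanishes on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ have weight $w$, and sort the terms of $\Delta(x)\in\C[\C[A]]$ by the weight $v\leq w$ of the outer factor. Such a term contributes to weight $v$ of $\Phi(x)$ and $\Xi(x)$, and its inner factors have total weight $w-v$. By the counit axioms, the term with $v=0$ is $x$ in the inner position, and the term with $v=w$ is the image of $x$ under $\C[A]\to\C[\C[A]]$ induced by $A\subseteq\C[A]$. All four statements follow.
\end{proof}

The product $(B,t')\times(K,0)$ is the structure on $B\oplus K$ with corestriction $(\tau'\C[\pr_B],0)$.

\section{Tensor trick over an arbitrary ring}\label{section:tt}
\begin{lemma}\label{lem:average}
Let $(\theta,\eta)$ be a trace decomposition of a complex $M$ of $\kk\Gamma$-modules. Let $X$ be another such complex, $\Pi$ an equivariant idempotent chain map of $X$, and $u$ a $\kk$-linear map of degree one with $\partial(u)=\Pi-1$ and $u\Pi=\Pi u=0$. On $M\otimes X$ put
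$$T=\Tr(\theta\otimes u)-\eta\otimes(1-\Pi),\qquad R=\Tr(\partial(\theta)\otimes u).$$
If $R$ is locally nilpotent, then $H_0=T\sum_{i\geq0}R^i$ is equivariant, is annihilated on both sides by $1\otimes\Pi$, and satisfies $\partial(H_0)=1\otimes(\Pi-1)$.
\end{lemma}

\begin{proof}
Both $T$ and $R$ are equivariant and annihilated on both sides by $1\otimes\Pi$. Moreover,
$$\partial(T)=R+\big(\Tr(\theta)+\partial(\eta)\big)\otimes(\Pi-1)=\big(1\otimes(\Pi-1)\big)(1-R).$$
The first equality shows that $R$ is a chain map, and the second gives the formula for $\partial(H_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tt}]
Apply Lemma \ref{lem:average} with $M=\C(n)$, $X=A^{\otimes n}$, $\Pi=(gf)^{\otimes n}$ and $u=h_n$. A conjugate of $h_n$ is a sum of tensor products of the maps $1$, $gf$ and $h$, each containing one $h$. In a product of $n+1$ such terms, some tensor position contains $h$ twice. That position vanishes, because $hh$, $hg$ and $fh$ do. Hence $R^{n+1}=0$.

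Passing to coinvariants and applying Lemma \ref{lem:side} with $P=1-GF$ gives a contraction $(F,G,H)$. The operators $T$, $R$ and $d$ do not raise weight and respect $\C[A]=A\oplus\ker\eps$. On $A$ we have $T=h$ and $R=0$. Thus $H$ is a lift, and its naturality is clear. If $\eta=0$, then $T$ and $R$ vanish on $\C(n)\otimes(\ker h)^{\otimes n}$, and so does $H$.
\end{proof}

\begin{proposition}\label{prop:trace}
A complex $M$ of $\kk\Gamma$-modules has a trace decomposition if and only if it is equivariantly homotopy equivalent to a complex of weakly projective modules.
\end{proposition}

\begin{proof}
Suppose that $a\colon M\to Q$ and $b\colon Q\to M$ are equivariant chain maps with $1-ba=\partial(\eta)$ for an equivariant $\eta$, and that $1_Q=\Tr(\theta)$. Then $1_M=\Tr(b\theta a)+\partial(\eta)$.

Conversely, dualize a resolution of $\ZZ$ by finitely generated free $\ZZ\Gamma$-modules to obtain a complex $U=(\ZZ\to I^0\to I^1\to\cdots)$. It is contractible over $\ZZ$ and bounded above in the homological grading. Apply Lemma \ref{lem:average} with $X=\kk\otimes_\ZZ U$ and $\Pi=0$. The operator $R$ raises the degree in $X$, so it is locally nilpotent, and $M\otimes_\ZZ U$ is equivariantly contractible. This complex is a shift of the cone of $M\to M\otimes_\ZZ I$. The terms of $M\otimes_\ZZ I$ are induced from the trivial group.
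\end{proof}

\section{Transferring $\Omega(\C)$-algebra structures}\label{section:transfer}
Throughout this section $D=d+t$ and $D'=d+t'$. The first proposition is the classical part of the theorem, and it does not use $H$. We prove it because we need it with no hypothesis on $\kk$ or $\C$.

\begin{proposition}\label{prop:G}
The equations \eqref{eq:G} have a unique solution. It satisfies $(D')^2=0$, $DG'=G'D'$ and $FG'=1$.
\end{proposition}

\begin{proof}
Since $\tau$ vanishes on $A$, Lemma \ref{lem:weight}(2) shows that \eqref{eq:G} defines $\gamma$ by induction on weight. On $B$ we get $\gamma=g$ and $\tau'=0$. Since $f\gamma=\eps$, we have $FG'=1$.

Let $\Xi=DG'-G'D'$, with corestriction $\xi=d\gamma+\tau G'-\gamma D'$. We have
\begin{align*}
d\gamma&=gd\eps+g\tau'-\tau G'-hd\tau G',\\
\gamma D'&=gd\eps+g\tau'+h\tau G'D'.
\end{align*}
The equation $\eps D^2=0$ reads $d\tau=-\tau D$. Therefore $\xi=h\tau\Xi$. If $\xi$ vanishes in weight $<w$, then $\Xi$ maps weight $\leq w$ into $A$ by Lemma \ref{lem:weight}(3), so $\xi$ vanishes in weight $\leq w$. Hence $\Xi=0$. Finally $(D')^2=FG'(D')^2=FD^2G'=0$.
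\end{proof}

The next proof is an obstruction argument of the kind used in \cite{LH,Pet}, in which $H$ makes all the choices.

\begin{proposition}\label{prop:F}
The equation \eqref{eq:F} has a unique solution. The resulting $F'$ has linear part $f$, and it is the unique lax morphism $(A,t)\to(B,t')$ with $F'G'=1$ and $\eps F'H=0$.
\end{proposition}

\begin{proof}
The maps $t$ and $G'-G$ lower weight, and $\tau'$ vanishes on $B$. By Lemma \ref{lem:weight}(2), the right hand side of \eqref{eq:F} in weight $\leq w$ involves only $\varphi$ in weight $<w$. So there is a unique solution, and $\varphi|_A=f$.

Composing \eqref{eq:F} with $H$ gives $\varphi H=0$. Composing it with $G$ gives $\varphi G=\eps-\varphi(G'-G)$. This says $\varphi G'=\eps$, that is, $F'G'=1$. It also gives $\varphi GF=f\eps-\varphi(G'-G)F$, so that \eqref{eq:F} becomes
\begin{equation}\label{eq:F2}
\varphi-\varphi GF=(\varphi t-\tau'F')H.
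\end{equation}

Let $\Xi=D'F'-F'D$, with corestriction $\xi=d\varphi+\tau'F'-\varphi d-\varphi t$. From $\varphi H=0$ we get $\varphi dH=\varphi GF-\varphi$. Thus \eqref{eq:F2} is equivalent to $\xi H=0$. We also have $\Xi G'=0$ and $D'\Xi+\Xi D=0$.

Suppose that $\xi$ vanishes in weight $<w$, and restrict all maps to weight $\leq w$. There $\Xi=\xi$ takes values in $B$, and $\xi t=0$. Hence $\xi d=-d\xi$. Also $\xi G=\xi G'=0$, because $G'-G$ lowers weight. It follows that
$$\xi=\xi(GF-dH-Hd)=-\xi dH=d\xi H=0.$$
By induction $\Xi=0$.

Conversely, if a lax morphism satisfies $\varphi H=0$ and $\varphi G'=\eps$, then $\xi H=0$ gives \eqref{eq:F2}, and substituting $\varphi GF=f\eps-\varphi(G'-G)F$ gives \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Part (1) is contained in Propositions \ref{prop:G} and \ref{prop:F}.

(2) The map $P$ is an idempotent that commutes with $D$, and
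$$D(PHP)+(PHP)D=N-P=-P(1-N).$$
So $N$ commutes with $D$. It lowers weight, because $t$ and $G'F'-GF$ do and $(1-GF)GF=0$. Hence $H_1$ is defined, $H_1=PH_1P$ and $DH_1+H_1D=-P$. Now apply Lemma \ref{lem:side}. On $A$ we have $N=0$ and $H_1=h$, so $H'=h$ there.

(3) The map $\kappa=(1-gf)\eps-h\tau$ takes values in $K$. It equals $-(dh\eps+h\eps D)$, so $d\kappa=\kappa D$. Together with Proposition \ref{prop:F}, this shows that $(\varphi,\kappa)$ is the corestriction of a lax morphism $\Phi$ to the product, with $\C[\pr_B]\Phi=F'$. Its linear part $(f,1-gf)$ is invertible, so $\Phi$ is invertible. Finally $\kappa G'=(1-gf)\gamma-h\tau G'=0$ by \eqref{eq:G}. Hence $\Phi G'$ has corestriction $(\eps,0)$.

(4) Since $h\gamma=0$, the image of $G'$ lies in $\C[\ker h]$, which justifies the example. Suppose that $HG'=0$. Using $FG'=1$, we find
$$G'=(GF-dH-Hd)G'=G-H(G'D'-tG')=G+HtG'$$
and $D'=FDG'=d+FtG'$. The map $G'-G$ is annihilated by $F$, $H$ and $f\eps=\eps F$, so \eqref{eq:F} gives $\varphi(G'-G)=0$. Next, $HP=H$ and $HN=HtH$. Therefore $H_1=P(H+HtH+\cdots)$ and $H_1^2=0$, so $H'=H_1$.

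In the situation of \cite{Ber}, the series $\sum(Ht)^iG$ and $\sum F(tH)^i$ are lax morphisms that form part of a contraction. The corestriction of the first satisfies \eqref{eq:G}, so it is $G'$, and $HG'=0$. Thus the two transferred structures agree. The second series annihilates $H$ and is left inverse to $G'$, so it is $F'$ by Proposition \ref{prop:F}. Then $F'H=0$, and $H'=H+HtH+\cdots$.
\end{proof}

\begin{remark}\label{rem:homotopy}
Let $K^I$ be the path complex of $K$. Its elements are triples $(x_0,x_1,y)$ with $|y|=|x_i|+1$, and $d(x_0,x_1,y)=(dx_0,dx_1,x_0-x_1-dy)$. Then $(B,t')\times(K^I,0)$ is a path object for $(B,t')\times(K,0)$: the constant path map and the two evaluations are strict morphisms and chain homotopy equivalences. The map $(b,x)\mapsto(b,(0,x,hx))$ is a strict morphism into this path object. Under the isomorphism of part (3), its endpoints are $G'F'$ and the identity.
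\end{remark}

\section{Necessity of the tensor trick}\label{section:necessity}
In this section $\C$ is homogeneous. Fix a contraction and a weight $w\geq1$, and let $Z$ be the kernel of $F\colon\C^{(w)}[A]\to\C^{(w)}[B]$. Put
$$\tilde A=A\oplus s^{-1}Z,\qquad \tilde B=B\oplus s^{-1}Z,$$
with the contraction $(f\oplus1,\,g\oplus1,\,h\oplus0)$. Let $t$ be the coderivation of $\C[\tilde A]$ whose corestriction $\tau$ vanishes outside weight $w$ and is given in weight $w$ by
$$\tau=s^{-1}(1-GF)\,\C[\pr_A].$$
Then $d\tau+\tau d=0$. Also $\C[\pr_A]t=0$, because $\pr_A\tau=0$, and so $\tau t=0$. Thus $t$ is an $\Omega(\C)$-algebra structure. Since $\tau\C[g\oplus1]=0$, the map $\tilde G=\C[g\oplus1]$ is a lax morphism $(\tilde B,0)\to(\tilde A,t)$. All of this is functorial in the contraction.

\begin{proposition}\label{prop:necessity}
If $f\oplus1$ extends to a lax morphism $F'\colon(\tilde A,t)\to(\tilde B,t')$ for some structure $t'$, then $Z$ is contractible. If $t'$ and $F'$ are natural, then $Z$ has a contracting homotopy that is natural in the contraction.
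\end{proposition}

\begin{proof}
The composite $F'\tilde G$ has linear part $1$, so it is invertible. Then $\Psi=(F'\tilde G)^{-1}F'$ is a lax morphism $(\tilde A,t)\to(\tilde B,0)$ with linear part $\psi_0=f\oplus1$. Its corestriction satisfies $d\psi=\psi(d+t)$. For $z\in Z\subseteq\C[\tilde A]$ we have $tz=s^{-1}z$ by Lemma \ref{lem:weight}(3), so
\begin{equation}\label{eq:null}
d\psi(z)=\psi(dz)+\psi_0(s^{-1}z).
\end{equation}
Write the component of $\psi(z)$ in $s^{-1}Z$ as $s^{-1}\chi(z)$. Then \eqref{eq:null} gives $d\chi+\chi d=-1$. The construction of $\chi$ involves no choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
The map $F$ has the section $G$, so it is a homotopy equivalence if and only if its kernel is contractible in every weight. In weight zero this always holds. Proposition \ref{prop:necessity} therefore gives necessity. Conversely, contracting homotopies of these kernels in positive weights, normalized by Lemma \ref{lem:side}, form a lift together with $h$. Then Theorem \ref{thm:transfer} applies.
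\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
Suppose that the transfer property holds, and let $\Psi\colon(A_1,t_1)\to(A_2,t_2)$ be a lax quasi-isomorphism. Contract both complexes onto their homology. Then $F_2'\Psi G_1'$ has invertible linear part, and $G_1'(F_2'\Psi G_1')^{-1}F_2'$ is the required morphism.

Conversely, let $\Psi$ be a lax morphism that induces the inverse of $\tilde G$ on homology. Equation \eqref{eq:null} holds for $\Psi$, so the quasi-isomorphism $\psi_0$ annihilates the homology of the summand $s^{-1}Z$. Hence $Z$ is acyclic, and so contractible. Now apply Theorem \ref{thm:sharp}(a).
\end{proof}

\section{Natural homotopies and traces}\label{section:natural}
For a non-empty subset $S\subseteq\{1,\ldots,n\}$, let $\Gamma_S\subseteq\Sigma_n$ be its setwise stabilizer.

\begin{lemma}\label{lem:local}
Let $\C$ be homogeneous, let $w\geq1$, and suppose that the complex $Z$ of Section \ref{section:necessity} has a natural contracting homotopy. Then, for every $S$, the complex $M=\C^{(w)}(n)$ satisfies an equation
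\begin{equation}\label{eq:local}
1_M=\partial(\eta_S)+\sum_{i\in S}\theta_i,
\end{equation}
where $\eta_S$ is $\Gamma_S$-equivariant and $\sigma\theta_i\sigma^{-1}=\theta_{\sigma(i)}$ for $\sigma\in\Gamma_S$.
\end{lemma}

\begin{proof}
For $i\in S$, let $\DD_i$ have basis $x_i,y_i$, with $|y_i|=0$ and $dx_i=y_i$. For $i\notin S$, let $e_i$ be a cycle of degree zero. Consider the evident contraction of $A=B\oplus\bigoplus_{i\in S}\DD_i$ onto $B=\bigoplus_{i\notin S}\kk e_i$. The group $\Gamma_S$ acts on it by permuting the indices, so $Z$ is $\Gamma_S$-equivariantly contractible.

The part of $M\otimes_{\Sigma_n}A^{\otimes n}$ in which every index occurs exactly once is an equivariant direct summand of $Z$. It is isomorphic to $(\bigotimes_{i\in S}\DD_i)\otimes M$. Hence this complex has an equivariant map $c$ with $dc+cd=1$. Let $y=\bigotimes y_i$, and let $x^i$ be obtained from $y$ by replacing $y_i$ with $x_i$. Write
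$$c(y\otimes m)=y\otimes\eta_S(m)+\sum_{i\in S}x^i\otimes\theta_i(m)+\cdots,$$
where the omitted terms have at least two factors $x_i$. The coefficient of $y$ in $(dc+cd)(y\otimes m)$ gives \eqref{eq:local}. The group $\Gamma_S$ fixes $y$ and permutes the $x^i$, which gives the equivariance.
\end{proof}

The maps $\theta_i$ are not chain maps, so the equations \eqref{eq:local} cannot simply be multiplied together. We combine them by means of Brauer quotients, as in \cite{Bro}. The statement was suggested by the work of Balmer and Gallauer on permutation modules \cite{BG}, which is not used in the proof.

\begin{proposition}\label{prop:brauer}
If a complex $M$ of $\kk\Sigma_n$-modules satisfies \eqref{eq:local} for every non-empty $S$, then it has a trace decomposition.
\end{proposition}

\begin{proof}
Let $\Gamma=\Sigma_n$ act by conjugation on the differential graded algebra $E=\End_\kk(M)$. For subgroups $Q\leq P$, the relative trace $\Tr_Q^P\colon E^Q\to E^P$ is the sum of conjugates over $P/Q$. It is a chain map and a map of $E^P$-bimodules. Hence
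$$I_P=\sum_{Q<P}\Tr_Q^P(E^Q)\subseteq E^P,\qquad J_m=\sum_{|Q|\leq m}\Tr_Q^\Gamma(E^Q)\subseteq E^\Gamma$$
are differential ideals. Let $N_P$ be the normalizer of $P$. If $|Q|\leq|P|$ and $x\in E^Q$, then the double coset formula
$$\Tr_Q^\Gamma(x)=\sum_{\sigma\in P\backslash\Gamma/Q}\Tr^P_{P\cap\sigma Q\sigma^{-1}}(\sigma x\sigma^{-1})$$
shows that, modulo $I_P$,
\begin{equation}\label{eq:mackey}
\Tr_Q^\Gamma(x)\equiv0\ \text{ if $Q$ is not conjugate to $P$},\qquad \Tr_Q^\Gamma(x)\equiv\Tr_P^{N_P}(x)\ \text{ if $Q=P$}.
\end{equation}

For $P\neq1$, let $S$ be the set of points moved by $P$, and put $\eta_P=\eta_S$. Since $N_P\subseteq\Gamma_S$, we have $\eta_P\in E^{N_P}$. Every point of $S$ has a proper stabilizer in $P$. Grouping the sum in \eqref{eq:local} into $P$-orbits therefore gives $\partial(\eta_P)\equiv1$ modulo $I_P$.

We show by descending induction on $m$ that $1$ is homologous in $E^\Gamma$ to an element of $J_m$. This is clear for $m=n!$, and the case $m=1$ is the proposition. Let $m\geq2$, and let $c\in J_m$ be homologous to $1$. Write
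$$c=\sum_P\Tr_P^\Gamma(x_P)+c',\qquad x_P\in E^P,\quad c'\in J_{m-1},$$
where $P$ runs over representatives of the conjugacy classes of subgroups of order $m$. Put $y=\sum_P\Tr_P^\Gamma(\eta_Px_P)$. For each such $P$, \eqref{eq:mackey} gives, modulo $I_P$,
$$y\equiv\Tr_P^{N_P}(\eta_Px_P)=\eta_P\Tr_P^{N_P}(x_P)\equiv\eta_Pc.$$
Since $c$ is a cycle, it follows that $\partial(y)\equiv\partial(\eta_P)c\equiv c$. Thus $z=c-\partial(y)$ lies in $I_P$ for each $P$, and it is homologous to $1$. The product
$$zc=\sum_P\Tr_P^\Gamma(zx_P)+zc'$$
is homologous to $1$ as well. It lies in $J_{m-1}$, because $zx_P\in I_P$ and $\Tr_P^\Gamma(I_P)\subseteq J_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
A trace decomposition of a complex induces one on each direct summand, and conversely. So $\C$ has a trace decomposition if and only if each $\C^{(w)}(n)$ has one, if and only if each $\C(n)$ has one. Proposition \ref{prop:trace} now gives the second equivalence.

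Given a trace decomposition, the lift in Theorem \ref{thm:tt} is natural, and hence so are the maps in Theorem \ref{thm:transfer}. Conversely, natural $t'$ and $F'$ give a trace decomposition of each $\C^{(w)}(n)$ with $w\geq1$, by Proposition \ref{prop:necessity}, Lemma \ref{lem:local} and Proposition \ref{prop:brauer}.
\end{proof}

\section{Young subgroups and projectivity}\label{section:young}
Without naturality the symmetries used in Lemma \ref{lem:local} are lost, and a different argument is needed.

\begin{theorem}\label{thm:module}
Let $M$ be a right $\kk\Sigma_n$-module. If $M\otimes_{\Sigma_n}\ker(f^{\otimes n})$ is contractible for every contraction of finitely generated free complexes, then $M$ is weakly projective.
\end{theorem}

A \emph{Young subgroup} of $\Sigma_n$ is a conjugate of some $\Sigma_{a_1}\times\cdots\times\Sigma_{a_r}$ with $\sum a_i=n$. A \emph{sign character} of it is a rank one module over $\ZZ$ on which each factor acts trivially or by the sign.

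\begin{lemma}\label{lem:vanish}
Let $M$ satisfy the hypothesis of Theorem \ref{thm:module}, let $N$ be any $\kk$-module, and put $W=\Hom_\kk(M,N)$. Then $\Ext^i_{\ZZ Y}(\chi,W)=0$ for every Young subgroup $Y$, every sign character $\chi$ of $Y$, and every $i\geq1$.
\end{lemma}

\begin{proof}
We use induction on the order of $Y$, the trivial group being clear. Let $Y=\Sigma_a\times\Sigma_{a_2}\times\cdots\times\Sigma_{a_r}$ with $a\geq2$. Let $\DD$ be the complex over $\ZZ$ with basis $x,y$ and $dx=y$, and let $e_2,\ldots,e_r$ be cycles. Choose the parities of $y,e_2,\ldots,e_r$ so that $Y$ acts by $\chi$ on $y^{\otimes a}\otimes e_2^{\otimes a_2}\otimes\cdots\otimes e_r^{\otimes a_r}$. The complex $L=\DD^{\otimes a}\otimes e_2^{\otimes a_2}\otimes\cdots\otimes e_r^{\otimes a_r}$, graded by the number of factors $x$, is an exact sequence
$$0\to L_a\to L_{a-1}\to\cdots\to L_1\to L_0\to0.$$
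Here $L_0=\chi$, and $L_a$ is another sign character $\chi'$. For $0<j<a$, the module $L_j$ is induced from a sign character of a smaller Young subgroup. For these $j$ we have $\Ext^i_{\ZZ Y}(L_j,W)=0$ for $i\geq1$, by induction and Shapiro's lemma.

Consider the contraction of $(\kk\otimes\DD)\oplus\bigoplus\kk e_i$ onto $\bigoplus\kk e_i$. The complex induced from $\kk\otimes L$ is a direct summand of $\ker(f^{\otimes n})$. So $M\otimes_{\ZZ Y}L$ is contractible, and
$$\Hom_{\ZZ Y}(L,W)=\Hom_\kk(M\otimes_{\ZZ Y}L,N)$$
is exact. Let $Z_j$ be the image of $L_{j+1}\to L_j$, so that $Z_0=\chi$ and $Z_{a-1}\cong\chi'$. The exactness just proved implies that $\Hom_{\ZZ Y}(L_j,W)\to\Hom_{\ZZ Y}(Z_j,W)$ is onto for $0<j<a$. The sequences $0\to Z_j\to L_j\to Z_{j-1}\to0$ now give
$$\Ext^1(Z_{j-1},W)=0,\qquad \Ext^{i+1}(Z_{j-1},W)\cong\Ext^i(Z_j,W)\quad(i\geq1).$$
Therefore $\Ext^i(\chi,W)=0$ for $1\leq i\leq a-1$, and $\Ext^{i+a-1}(\chi,W)\cong\Ext^i(\chi',W)$ for $i\geq1$. Since $\chi$ was arbitrary, induction on $i$ finishes the proof.
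\end{proof}

A \emph{lattice} is a module over an integral group ring that is free of finite rank over $\ZZ$. For $\Gamma=\Sigma_n$ or $\Sigma_n\times\Sigma_n$, a \emph{Young lattice} is a direct summand of a finite sum of modules $\ZZ[\Gamma/Y]$, where $Y$ is a Young subgroup or a product of two Young subgroups, respectively. We use the following theorem of Akin and Buchsbaum \cite{AB}; see also \cite{Tot}.
\begin{quote}
The integral Schur algebra $\End_{\ZZ\Sigma_m}\big((\ZZ^m)^{\otimes m}\big)$ has finite global dimension.
\end{quote}

\begin{lemma}\label{lem:resolution}
Every $\Sigma_n$-lattice has a finite resolution by Young lattices. Every $(\Sigma_n\times\Sigma_n)$-lattice is a direct summand of one that has such a resolution.
\end{lemma}

\begin{proof}
The module $V=(\ZZ^n)^{\otimes n}$ is a sum of modules $\ZZ[\Sigma_n/Y]$, and every Young subgroup occurs. So $\Hom_{\Sigma_n}(V,-)$ is an equivalence from Young lattices to finitely generated projective modules over the Schur algebra, which is noetherian. A finite resolution of $\Hom_{\Sigma_n}(V,X)$ by such modules comes from a complex of Young lattices augmented to $X$. This complex becomes exact under $\Hom_{\Sigma_n}(V,-)$. It is itself exact, because $\ZZ\Sigma_n$ is a summand of $V$.

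For the second statement, induce the lattice to $\Sigma_{2n}$, resolve, and restrict back. By the double coset formula, the original lattice is a summand of the result and Young lattices restrict to Young lattices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
Write $\Gamma=\Sigma_n$, and let $X$ be a $\Gamma$-lattice. Dualizing a resolution of the dual of $X$ gives an exact sequence $0\to X\to Y^0\to\cdots\to Y^r\to0$ with Young lattices $Y^j$. By Lemma \ref{lem:vanish} and dimension shifting,
$$\Ext^i_{\ZZ\Gamma}(X,\Hom_\kk(M,N))=0\qquad(i\geq1)$$
for every $\kk$-module $N$. So $X\mapsto\Hom_\kk(M\otimes_{\ZZ\Gamma}X,N)$ is exact on lattices for every $N$. This means that $M\otimes_{\ZZ\Gamma}-$ takes short exact sequences of lattices to $\kk$-split short exact sequences.

Now regard $(\Gamma\times\Gamma)$-lattices $X$ as bimodules, so that $M\otimes_{\ZZ\Gamma}X$ is again a right $\kk\Gamma$-module. Put
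$$\mathcal{F}^i(X)=H^i\big(\Gamma,\Hom_\kk(M,M\otimes_{\ZZ\Gamma}X)\big),$$
where $\Gamma$ acts by conjugation. By the splitting just proved, a short exact sequence of such lattices gives a long exact sequence of the groups $\mathcal F^i$. If $X=\ZZ[\Gamma/Y_1]\otimes\ZZ[Y_2\backslash\Gamma]$ for Young subgroups $Y_1,Y_2$, then $M\otimes_{\ZZ\Gamma}X=N\otimes_\ZZ\ZZ[Y_2\backslash\Gamma]$, where $N=M_{Y_1}$ carries the trivial action. By Shapiro's lemma and Lemma \ref{lem:vanish},
$$\mathcal F^i(X)=H^i(Y_2,\Hom_\kk(M,N))=0\qquad(i\geq1).$$
By Lemma \ref{lem:resolution} and induction on the length of a resolution, $\mathcal F^i(X)=0$ for all lattices $X$ and all $i\geq1$.

Apply this to the kernel $X$ of the multiplication $\ZZ\Gamma\otimes\ZZ\Gamma\to\ZZ\Gamma$. The vanishing of $\mathcal F^1(X)$ shows that
$$\Hom_{\kk\Gamma}(M,M\otimes_\ZZ\ZZ\Gamma)\to\Hom_{\kk\Gamma}(M,M)$$
is onto. Hence $M$ is a direct summand of the induced module $M\otimes_\ZZ\ZZ\Gamma$.
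\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Weak projectivity implies the natural transfer property by (b). Conversely, suppose that $t'$ and $F'$ always exist. Then $\ker F$ is contractible for every contraction, by Proposition \ref{prop:necessity}. If $M$ is the part of $\C(n)$ in one degree, then a shift of $M\otimes_{\Sigma_n}\ker(f^{\otimes n})$ is a direct summand of $\ker F$, since $\C$ has zero differential. So Theorem \ref{thm:module} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Over a $\QQ$-algebra every module is weakly projective. Any other ring maps to a field of some characteristic $p>0$. A trace decomposition survives this base change, and a projective $\Sigma_p$-module over such a field has dimension divisible by $p$. For $L_\infty$, $C_\infty$ and $G_\infty$-algebras, $\C(p)$ has a homogeneous component that is free over $\kk$ of rank $1$, $(p-1)!$ and $1$, respectively. So the transfer property fails.

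The Leibniz and Zinbiel operads are Koszul dual to each other, and their components are regular representations \cite{LV}. The bar construction of the Barratt--Eccles operad \cite{BF} has a basis of trees with vertices labelled by simplices. The first vertices of these simplices determine a total order of the leaves. Hence $\Sigma_n$ permutes this basis freely, up to sign.
\end{proof}

\section{Examples}\label{section:examples}
\subsection*{Failure of the linear formula}
We recall the free Leibniz algebra on a graded module $V$ \cite{LP}. It is $\bigoplus_{n\geq1}V^{\otimes n}$, with bracket $[u,v]=u\,\lambda(v)$. Here $\lambda$ sends a word $v_1\cdots v_m$ to the graded commutator $[\cdots[v_1,v_2],\ldots,v_m]$ in the tensor algebra. If $V$ is a complex, then $\lambda$ is a chain map.

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Choose a prime $p$ that is not invertible in $\kk$. Let $V$ have basis $a,b,x,y$, with
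$$|a|=|x|=0,\qquad |b|=|y|=-1,\qquad dx=y,\qquad da=db=0.$$
Let $W$ be spanned by $a$ and $b$. Take $A=V^*$ and $B=W^*$, with the evident contraction. Since $\C(n)$ is free over $\kk\Sigma_n$, the dual of the coalgebra $\C[A]$ is the completed free Leibniz algebra on $V$. Put
$$u=yx^{p-1},\qquad z=du.$$
Let $\delta$ be the derivation of degree $-1$ with $\delta(b)=z$ that vanishes on $a,x,y$. Checking on generators shows that $d\delta+\delta d=0$ and $\delta^2=0$. So $\delta$ is the transpose of an $\Omega(\C)$-algebra structure $t$ on $A$.

Suppose that $\sum F(tH)^i$ is a morphism of coalgebras for some lift $H$. After base change we may assume that $\kk$ is a field of characteristic $p$. The transpose
$$J=\sum_{i\geq0}(\pm H^*\delta)^iF^*$$
is then a morphism of Leibniz algebras, where $F^*$ is induced by $W\subseteq V$. The signs will play no role. Let $k$ be the component of $H^*$ that preserves word length; its other components increase length.

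In characteristic $p$ we have
\begin{equation}\label{eq:dynkin}
\lambda(u)=\sum_{i=0}^{p-1}(-1)^i\binom{p-1}{i}x^iyx^{p-1-i}=\sum_{i=0}^{p-1}x^iyx^{p-1-i}=d(x^p).
\end{equation}
Hence $\lambda(z)=0$ and $\delta[a,b]=\pm a\lambda(z)=0$. It follows that $J[a,b]=[a,b]$. On the other hand, $J(a)=a$ and $J(b)=b\pm k(z)+(\text{words of length}>p)$. Comparing the terms of length $p+1$ in $J[a,b]=[Ja,Jb]$ gives $\lambda(kz)=0$.

The homotopy relation gives $u=\pm(dku+kz)$, and therefore $\lambda(u)=\pm d\lambda(ku)$. The element $ku$ has degree zero and length $p$, so it is a combination of $x^p$ and words containing $a$. Since $\lambda(x^p)=0$, the element $\lambda(u)$ is a combination of words containing $a$. This contradicts \eqref{eq:dynkin}.
\end{proof}

\subsection*{Transfer without natural formulas}
Finally, we show that the assumption on the differential in Theorem \ref{thm:sharp}(c) cannot be dropped. Let $\kk=\mathbb F_3$, and let $\Gamma\subseteq\Sigma_3$ be the cyclic subgroup of order three. Write $\kk\Gamma=\kk[x]/(x^3)$, with $1+x$ a generator of $\Gamma$, and put $V_i=\kk[x]/(x^i)$. Let $V$ be the complex
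$$0\to V_2\longrightarrow V_1\oplus V_3\longrightarrow V_2\to0,\qquad 1\mapsto(1,x),\quad(a,b)\mapsto ax-b.$$
It is exact and remains exact after taking coinvariants, but it does not split. Let $M$ be the complex induced from $V$ to $\Sigma_3$. Let $\C$ be the connected cooperad with $\C(3)=M$ and $\C(n)=0$ for all other $n\geq2$.

For every complex $A$, each term of $A^{\otimes3}$ is a sum of trivial and free $\Gamma$-modules. Since $V$ is bounded, $M\otimes_{\Sigma_3}A^{\otimes3}=V\otimes_\Gamma A^{\otimes3}$ is acyclic. Hence $\C$ has the transfer property, by Theorem \ref{thm:sharp}(a).

If $M$ had a trace decomposition, then Lemma \ref{lem:average}, applied to the bounded acyclic complex $X=M^*$, would show that $\End_\kk(M)$ is equivariantly contractible. Then $M$ would be equivariantly contractible. This is impossible, because the restriction of $M$ to $\Gamma$ has $V$ as a direct summand. By Theorem \ref{thm:sharp}(b), no natural transfer formulas exist for $\C$.

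\end{document}
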